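\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[square]{natbib}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\BA}{\mathcal{BA}_r}
\newcommand{\BAv}{\mathcal{BA}_r^{\vee=}}
\DeclareMathOperator{\Csp}{CSP}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{An elementary proof of the maximality of ORD-Horn\\ in the Block Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that ORD-Horn is maximally tractable among the binary
relations of the $r$-dimensional Block Algebra, for every $r\geq 1$. We obtain
the strong form of this result: any one relation outside ORD-Horn is NP-hard in
the presence of the basic relations alone. The proof is a single reduction from
the problem of partitioning a digraph into two acyclic sets. It treats the
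Interval, Rectangle and Block Algebras at once, and needs no polymorphisms, no
earlier complexity classification and no enumeration of relations.
\end{abstract}

\section{Introduction}

The Interval Algebra of \citet{Allen} describes the relative positions of
intervals on a line. Using it on each of $r$ axes gives the Block Algebra, whose
planar case is the Rectangle Algebra. Consistency is NP-complete in all of these
formalisms, so one asks which sets of relations have a tractable constraint
satisfaction problem (CSP). For intervals, \citet{Nebel} introduced the tractable
class \emph{ORD-Horn}. They showed, by a machine-generated case analysis, that it
is the greatest tractable class containing the basic relations (unless P $=$ NP).
Proofs by hand for intervals came later, from \citet{Ligozat} and as part of the
full classification of \citet{Krokhin}. In higher dimensions ORD-Horn is still
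tractable, as was shown by \citet{Balbiani}, who left its maximality open.

Maximality in every dimension is the main theorem of \citet{BJMM} (their
Theorem~2, with Theorem~1 the planar case). Their approach transfers to blocks
the classification of temporal CSPs by \citet{BK}, which rests on universal
algebra and Ramsey theory. The subsequent article of \citet{BJMMS} reports that
the proof of the transfer lemma in that paper is not correct. It gives a new
proof of maximality, and shows further that ORD-Horn is the only maximal
tractable class containing the basic relations. That proof passes through a
classification for the algebraic powers of $(\Q;<)$, using the polymorphisms and
syntactic normal forms of the tractable temporal languages.

Here we prove maximality, and this uniqueness, directly. From a relation outside
ORD-Horn we extract a \emph{switch}: two strict inequalities between endpoints,
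each of which can hold, though not both together. We place a copy of the switch
at each vertex of a digraph and join the copies along the arcs. The resulting
instance is satisfiable just when the digraph splits into two acyclic parts. The
only hardness result we assume is that for $2$-colouring $3$-uniform hypergraphs
\citep{Lovasz}.

Some ingredients are familiar. Cutting a non-Horn clause down to a two-way
disjunction is a standard device, used for instance by \citet{HornFull}.
Lemmas~\ref{lem:comp}, \ref{lem:acyclic} and~\ref{lem:easy} are known, and we
prove them for completeness. Our contribution is condition (S3) in the definition
of a switch: it makes one reduction work for all switches
(Lemma~\ref{lem:hard}), and binary relations always provide it
(Lemma~\ref{lem:extract}).

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:switch} introduces
switches and shows that they are hard, and Section~\ref{sec:max} applies this to
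ORD-Horn.

\section{Preliminaries}
\label{sec:prelim}

Let $\Gamma$ be a finite set of relations over one domain. The problem
$\Csp(\Gamma)$ asks whether a given conjunction of constraints
$R(x_1,\dots,x_k)$, with $R\in\Gamma$, is satisfiable. A relation is
\emph{pp-definable} in $\Gamma$ if it is defined by such a conjunction with some
variables existentially quantified. Constraints on a pp-definable relation may be
used freely in a reduction to $\Csp(\Gamma)$, since each can be replaced by its
definition, with fresh variables for the quantified ones.

\subsection{The Interval and Block Algebras}

An \emph{interval} $I$ is a pair of rationals $I^-<I^+$. There are thirteen ways
to order the endpoints of two intervals, ties allowed, and these are the basic
relations of the Interval Algebra. We need names for four of them:
\[
\begin{array}{ll@{\qquad\quad}ll}
I\,(\mathsf p)\,J: & I^+<J^-, & I\,(\mathsf s)\,J: & I^-=J^-\wedge I^+<J^+,\\
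I\,(\mathsf m)\,J: & I^+=J^-, & I\,(\mathsf d)\,J: & J^-<I^-\wedge I^+<J^+.
\end{array}
\]
Fix $r\geq1$. A \emph{block} $X$ is a tuple of intervals $X[1],\dots,X[r]$, and
$X[i]^-,X[i]^+$ are its \emph{endpoints on axis $i$}. A \emph{basic relation}
between two blocks prescribes a basic interval relation on each axis. We write
$\BA$ for the set of basic relations and $\BAv$ for the set of their unions.
Order automorphisms of $\Q$, applied independently on the axes, act transitively
on each basic relation. Hence $\BAv$ is exactly the set of binary relations
first-order definable in $\BA$.

We regard a pair of blocks $(X,Y)$ as an assignment to $4r$ endpoint variables.
An \emph{ORD-Horn clause} is a formula
\[
(s_1=t_1\wedge\dots\wedge s_k=t_k)\Rightarrow s\leq t
\qquad\text{or}\qquad
(s_1=t_1\wedge\dots\wedge s_k=t_k)\Rightarrow\bot,
\]
with $k\geq0$. A conclusion $s=t$ or $s<t$ can be expressed by two such clauses.
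A relation of $\BAv$ is \emph{ORD-Horn} if it is the set of pairs of blocks
satisfying some conjunction of ORD-Horn clauses.\footnote{It does not matter
whether atoms may compare endpoints on different axes. Lemma~\ref{lem:easy}
allows such atoms, while Lemma~\ref{lem:extract} uses only that there is no
definition without them.}

\subsection{Comparisons}

A \emph{comparison} is a formula $s<t$ or $s=t$ in which $s$ and $t$ are
endpoints on the same axis. The following is immediate from the definitions.
\begin{itemize}
\item[($*$)] If an assignment to the $4r$ endpoints satisfies all comparisons
true in a pair of blocks $c$, then it is a pair of blocks in the same basic
relation as $c$.
\end{itemize}
Comparisons can be expressed with the basic relations, much as in \citet{AllenHayes}
and \citet{BJMM}.

\begin{lemma}\label{lem:comp}
Every comparison is pp-definable in $\BA$.
\end{lemma}
\begin{proof}
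Let $s$ and $t$ be endpoints on axis $i$ of blocks $U$ and $V$, not necessarily
distinct. Let $B_s$ be the basic relation that is $\mathsf p$ on all other axes,
and on axis $i$ is $\mathsf s$ or $\mathsf m$ according as $s$ is a lower or an
upper endpoint. Thus $B_s(U,W)$ forces $W[i]^-=s$, and asks of the other
endpoints of $W$ only that they be large enough. Define $B_t$ likewise. Then
\begin{align*}
s=t &\iff \exists W\ \big(B_s(U,W)\wedge B_t(V,W)\big),\\
s<t &\iff \exists W,W'\ \big(B_s(U,W)\wedge B_t(V,W')\wedge
          W'\,(\mathsf d,\dots,\mathsf d)\,W\big).\qedhere
\end{align*}
\end{proof}

\section{Switches and Hardness}
\label{sec:switch}

An \emph{acyclic colouring} of a digraph colours its vertices red and blue so
that no directed cycle is monochromatic.

\begin{lemma}[\citealp{Bokal}]\label{lem:acyclic}
It is NP-hard to decide whether a loopless digraph has an acyclic colouring.
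\end{lemma}
\begin{proof}
Given a family of triples of points, it is NP-hard to decide whether the points
can be $2$-coloured with no triple monochromatic \citep{Lovasz}. Take the points
as vertices. For each triple add a directed triangle on fresh copies of its three
points, and join each copy to its original in both directions. An acyclic
colouring must give each copy the colour opposite to that of its original. A
colouring that does so is acyclic iff no triangle, equivalently no triple, is
monochromatic.
\end{proof}

Call $K\in\BAv$ a \emph{switch} if there are comparisons $u<v$ and $u'<v'$, and
pairs $a,a'\in K$, such that
\begin{itemize}
\item[(S1)] no member of $K$ satisfies both $u<v$ and $u'<v'$;
\item[(S2)] $a$ satisfies $u<v$, and $a'$ satisfies $u'<v'$;
\item[(S3)] if $u$ and $v'$ are on the same axis, then both $a$ and $a'$ satisfy
$u<v'$.
\end{itemize}
The endpoints $u,v,u',v'$ need not be distinct. For example, the relation ``$X$
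precedes $Y$ or $Y$ precedes $X$'' on intervals is a switch, with the comparisons
$X^-<Y^+$ and $Y^-<X^+$. Here (S3) says that $X^-<X^+$.

\begin{lemma}\label{lem:hard}
If $K$ is a switch, then $\Csp(\BA\cup\{K\})$ is NP-hard.
\end{lemma}
\begin{proof}
Let $D$ be a loopless digraph. For each vertex $z$ take two block variables
$X_z,Y_z$, and write $s_z$ for their copy of the endpoint $s$. Impose
\[
K(X_z,Y_z)\ \text{ for each vertex } z,
\qquad
u_z<v_w\ \text{ and }\ u'_z<v'_w\ \text{ for each arc } z\to w.
\]
By Lemma~\ref{lem:comp} this gives an instance of $\Csp(\BA\cup\{K\})$, of linear
size. By Lemma~\ref{lem:acyclic} it suffices to show that the instance is
satisfiable iff $D$ has an acyclic colouring.

Given a solution, colour $z$ red if $v_z\leq u_z$, and blue otherwise. An arc
$z\to w$ with $w$ red gives $u_z<v_w\leq u_w$, so there is no red cycle. By (S1)
each blue vertex $w$ has $v'_w\leq u'_w$, so likewise there is no blue cycle.

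Conversely, take an acyclic colouring. Put $a_z=a$ if $z$ is blue and $a_z=a'$ if
$z$ is red. Form a digraph $G$ on all the endpoints $s_z$, with
\begin{itemize}
\item an \emph{inner edge} $s_z\to t_z$ whenever $s,t$ are on the same axis and
$a_z$ satisfies $s\leq t$;
\item an \emph{unprimed link} $u_z\to v_w$ and a \emph{primed link}
$u'_z\to v'_w$ for each arc $z\to w$ of $D$.
\end{itemize}
We claim that no link lies on a directed cycle of $G$. Suppose that one does.
Between one link and the next, the cycle follows zero or more inner edges at a
single vertex $z$ of $D$. If it enters at $s_z$ and leaves at $t_z$, then $s$ and
$t$ are on the same axis and $a_z$ satisfies $s\leq t$. By (S3), it cannot enter
at $v'_z$ and leave at $u_z$. So the link after a primed link is again primed,
and hence all links on the cycle are of one kind. If they are unprimed, then
$a_z$ satisfies $v\leq u$ at each vertex $z$ visited, so all these vertices are
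red by (S2). If they are primed, then each such $a_z$ satisfies $v'\leq u'$, so
all are blue. Either way $D$ has a monochromatic closed walk, and hence a
monochromatic cycle. This proves the claim.

It follows that two endpoints are in the same strongly connected component of $G$
iff they belong to the same vertex $z$, are on the same axis and are equal in
$a_z$. Number the components with distinct integers in topological order, and
give each endpoint the number of its component. Every link then becomes a strict
inequality. Moreover $(X_z,Y_z)$ satisfies all comparisons true in $a_z$, so it
belongs to $K$ by ($*$). Thus we have a solution.
\end{proof}

\section{Maximal Tractability of ORD-Horn}
\label{sec:max}

A set $\Gamma\subseteq\BAv$ is \emph{maximally tractable} if $\Csp(\Gamma)$ is in
P and $\Csp(\Gamma\cup\{R\})$ is NP-hard for all $R\in\BAv\setminus\Gamma$. We
first find a switch inside each relation that is not ORD-Horn.

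\begin{lemma}\label{lem:extract}
If $R\in\BAv$ is not ORD-Horn, then some switch is pp-definable in
$\BA\cup\{R\}$.
\end{lemma}
\begin{proof}
The ORD-Horn clauses that hold throughout $R$ do not define $R$, so some pair of
blocks $c\notin R$ satisfies them all. Let $E$ be the set of comparisons $s=t$
true in $c$. By ($*$), no member of $R$ satisfies all the comparisons true in
$c$. We may therefore choose an inclusion-minimal set $L$ of strict comparisons
true in $c$ such that no member of $R$ satisfies $E\cup L$.

If $L$ were empty or $\{s<t\}$, then the clause $\bigwedge E\Rightarrow\bot$ or
$\bigwedge E\Rightarrow t\leq s$, respectively, would hold throughout $R$ and
fail in $c$. So $L$ has two distinct members $u<v$ and $u'<v'$, which we name so
that $u\leq u'$ in $c$. Let $K$ consist of the members of $R$ that satisfy $E$
and all of $L$ except possibly these two. It belongs to $\BAv$, and it is
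pp-definable by Lemma~\ref{lem:comp}. The choice of $L$ gives (S1), and its
minimality gives $a,a'\in K$ as in (S2).

For (S3), suppose that $u$ and $v'$ are on the same axis $i$. Then $u,v,u',v'$
are all endpoints of the two intervals $X[i]$ and $Y[i]$. A comparison within one
interval has the same truth value in every pair of blocks. As $u<v$ holds in $a$
and fails in $a'$, the endpoints $u$ and $v$ belong to different intervals.
Similarly, so do $u'$ and $v'$. This leaves two cases.

\emph{Case A: $u$ and $v'$ belong to the same interval.} In $c$ we have
$u\leq u'<v'$. Hence $u<v'$ holds in every pair of blocks.

\emph{Case B: $u,u'$ belong to one interval and $v,v'$ to the other.} Now
$u\leq u'$ holds in every pair, so $a'$ satisfies $v\leq u\leq u'<v'$. This gives
$u<v'$ in $a'$. It also gives $v<v'$ in $a'$, and hence in every pair. So $a$
satisfies $u<v<v'$.
\end{proof}

\begin{lemma}[\citealp{Nebel,Balbiani}]\label{lem:easy}
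If all relations of $\Gamma\subseteq\BAv$ are ORD-Horn, then $\Csp(\Gamma)$ is
in P.
\end{lemma}
\begin{proof}
Write the constraints, and the conditions $X[i]^-<X[i]^+$, as ORD-Horn clauses on
the endpoints. Maintain a preorder $\preceq$ on the endpoints, initially the
identity. Call a clause \emph{active} if $s_j\preceq t_j\preceq s_j$ for each of
its premises $s_j=t_j$. While some active clause has a conclusion $s\leq t$ with
$s\not\preceq t$, add $(s,t)$ to $\preceq$ and close transitively. This takes
polynomial time, and every solution satisfies $s\leq t$ whenever $s\preceq t$. So
there is no solution if an active clause has conclusion $\bot$. Otherwise, number
the equivalence classes of $\preceq$ with distinct integers in topological order.
Only active clauses then have all their premises true, and their conclusions
hold.
\end{proof}

\begin{theorem}\label{thm:main}
Let $r\geq1$ and $\BA\subseteq\Gamma\subseteq\BAv$. If all relations of $\Gamma$
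are ORD-Horn, then $\Csp(\Gamma)$ is in P. Otherwise $\Csp(\Gamma)$ is
NP-complete.
\end{theorem}
\begin{proof}
The first statement is Lemma~\ref{lem:easy}. Hardness in the second follows from
Lemmas~\ref{lem:extract} and~\ref{lem:hard}. For membership in NP, guess the
order of the endpoints on each axis.
\end{proof}

The basic relations are conjunctions of comparisons and so are ORD-Horn. We
therefore obtain Theorems~1 and~2 of \citet{BJMM}.

\begin{corollary}
For every $r\geq1$, ORD-Horn is maximally tractable among the binary relations
first-order definable in $\BA$. In particular, this holds for the Interval
Algebra and the Rectangle Algebra.
\end{corollary}

\section{Final Remarks}

That $R$ is binary matters only in the verification of (S3), where each axis
carries just two intervals. Some such restriction is necessary. The ternary
relation $Y^-<X^-\vee Z^-<X^-$ on intervals is not ORD-Horn, yet it is tractable
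together with the basic relations, because all of these are preserved by $\min$
\citep{BK}. The dichotomies for relations of arbitrary arity in \citet{BJMMS}
thus involve further tractable classes, and we do not reprove them here.

\end{document}
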